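\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{pf}{\par\noindent{\sl Proof} --\par}{\hfill$\square$\par\medskip}
\def\F{{\mathbb F}_2}
\def\E{{\mathbb E}}
\def\T{{\cal T}}
\def\B{{\cal B}}
\def\M{{\cal M}}
\def\sd{\mathbin{\triangle}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title{On the algebraic thickness of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Boolean function on $\F^m$ is a polynomial, and the number of its monomials
is one measure of its complexity. In cryptography this number is not enough,
since an attacker is free to make an affine change of variables. One therefore
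considers the least number of monomials that such a change can produce. This
is the \emph{algebraic thickness} of the function (\S\,\ref{defth}), studied by
C.~Carlet \cite{c1,c2} together with the degree, the nonlinearity and the
normality. Its relation to normality was examined further by J.~Boyar and
M.~Find \cite{bf}.

Carlet showed that almost all functions have thickness at least
$2^{m-1}-m2^{(m-1)/2}$, and that no function has thickness above
$\frac23\,2^m$. It has remained open whether the thickness can exceed
$2^{m-1}$, that is, whether some function uses more than half of the monomials
in every system of affine coordinates. The distribution of the thickness has
been computed for $m\le5$ by M.~Hopp, P.~Ellingsen, C.~Riera and
P.~St\u anic\u a \cite{hers}.

I show here that the answer is negative as soon as $m$ is large enough. More
precisely, \emph{every} Boolean function of $m$ variables has thickness at most
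$$2^{m-1}-\bigl(1-O(m^{-1/2})\bigr)2^{m/2-1}$$
(Theorem \ref{main}). I also determine the thickness of \emph{almost every}
function to the second order: it is
$$2^{m-1}-\Bigl(\sqrt{\tfrac12\log2}+o(1)\Bigr)m2^{m/2}$$
(Corollary \ref{as}). Thus Carlet's lower bound has the right form, and only
its constant has to be corrected.

The work closest to the first result concerns the average number of monomials
of a given degree in an affine equivalence class. It is due to
A.~S\u al\u agean and P.~Reyes-Paredes \cite{sr}; see the account of
C.~Kaspers et al.\ \cite{kps}, in the language of nonvanishing flats. The
first moment estimate of \S\,\ref{origin} is of this kind. It gives $2^{m-1}$
with an error term of the wrong sign, so that one has to prove that the number
of monomials fluctuates, and does so on both sides of its mean. For this I use
the spectrum of the Grassmann graphs, and a weight which is a square, as in
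the bounds on the covering radius of T.~Helleseth, T.~Kl\o ve and
J.~Mykkeltveit \cite{hkm} and of A.~Tiet\"av\"ainen \cite{ti}.

The second result uses the method of exponential moments of R.~Salem and
A.~Zygmund \cite{sz}, which F.~Rodier \cite{ro} applied to nonlinearity. The
method is run on a large family of well separated elements, as in the work of
K.-U.~Schmidt \cite{sc} on nonlinearity of higher order. What is specific to
the thickness is the study of the linear relations between the coefficients of
a function in two different bases.

\section{Preliminaries}

\subsection{Boolean functions}

Put $V=\F^m$, $q=2^m$ and $[m]=\{1,\dots,m\}$. The letters $R,S,T$ denote
subsets of $[m]$, and $S^c$ is the complement of $S$. A Boolean function
$f:V\to\F$ has a unique algebraic normal form
$$f(x)=\sum_{S}c_S\prod_{i\in S}x_i,\qquad\hbox{where}\quad
c_S=\sum_{{\rm supp}(x)\subset S}f(x).$$
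The map $f\mapsto(c_S)_S$ is a linear bijection.

Logarithms are natural. All asymptotic notation refers to $m\to\infty$ and is
uniform in $f$ and in the subsets of $[m]$ involved. A quantity is
\emph{negligible} if it is $O(q^{-C})$ for every fixed $C$. We shall often use
Hoeffding's inequality: a sum of $n$ independent variables, each with values
in an interval of length $l$, exceeds its mean by $t\ge0$ or more with
probability at most $\exp(-2t^2/(nl^2))$.

\subsection{Algebraic thickness}\label{defth}

\begin{defi}
The algebraic thickness $\T(f)$ is the least number of monomials in the
algebraic normal form of $f\circ A$, where $A$ runs over the affine
permutations of $V$.
\end{defi}

For an ordered basis $e=(e_1,\dots,e_m)$ of $V$, let $F_S=F_S(e)$ be the
subspace spanned by the $e_i$, $i\in S$. For $a\in V$ and a subspace $F$, put
$$\phi_a(F)=(-1)^{\sum_{v\in F}f(a+v)},\qquad
X_a(e)=\sum_S\phi_a(F_S(e)),\qquad M(f)=\max_{a,e}X_a(e).$$
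There is no absolute value in the definition of $M(f)$.

\begin{prop}\label{TM}
One has $\T(f)=2^{m-1}-\frac12M(f)$.
\end{prop}

\begin{pf}
The monomial $\prod_{i\in S}x_i$ occurs in $f(a+\sum x_ie_i)$ exactly when
$\phi_a(F_S)=-1$. So this function has $(q-X_a(e))/2$ monomials.
\end{pf}

\subsection{Known results, open problem}

Let $\tau_m$ be the largest thickness of a function of $m$ variables. The
bounds of \cite{c1,c2} give, for large $m$,
$$2^{m-1}-m2^{(m-1)/2}\le\tau_m\le\tfrac23\,2^m .$$

\begin{prob}[Carlet]\label{pb}
Can $\tau_m$ exceed $2^{m-1}$? In other words, is there a function with
$M(f)<0$?
\end{prob}

\section{The space of bases}

Let $\B$ be the set of ordered bases of $V$, with the uniform probability. The
group $GL(V)$ acts simply transitively on it, and
$2^{m^2}/4\le|\B|\le2^{m^2}$. Let $G_k$ be the set of subspaces of dimension
$k$, also with the uniform probability. The notations $\ip\cdot\cdot$ and
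$\|\cdot\|$ refer to the real $L^2$ spaces of these probabilities. If $e$ is
uniform in $\B$, then $F_S$ is uniform in $G_{|S|}$.

\subsection{Harmonic analysis on $G_k$}

Let $1\le k\le m-1$. For $0\le j\le\min(k,m-k)$ and a function $\psi$ on
$G_k$, let $\Delta_j\psi(F)$ be the mean of $\psi$ over the $F'\in G_k$ such
that $\dim(F\cap F')=k-j$. Put $\Delta=\Delta_1$.

I recall the classical facts on the Grassmann graph
(\cite[Theorem 9.3.3]{bcn}), after division by the valency. The self-adjoint
operator $\Delta$ has the eigenvalues
\begin{equation}\label{eig}
\lambda_i=\frac{2^{i+1}(2^{k-i}-1)(2^{m-k-i}-1)-(2^i-1)}{2(2^k-1)(2^{m-k}-1)},
\qquad 0\le i\le\min(k,m-k).
\end{equation}
The eigenspace of $\lambda_0=1$ consists of the constants. The graph is
distance-regular: for $1\le j<\min(k,m-k)$,
\begin{equation}\label{rec}
\Delta\Delta_j=b_j\Delta_{j+1}+a_j\Delta_j+c_j\Delta_{j-1},\qquad
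b_j=\frac{(2^k-2^j)(2^{m-k}-2^j)}{(2^k-1)(2^{m-k}-1)},
\end{equation}
where $a_j,b_j,c_j$ are nonnegative and have sum 1. Hence
$\Delta_j=P_j(\Delta)$ for a polynomial $P_j$.

Formula (\ref{eig}) shows that $\lambda_i\le2^{-i}$ for all $i$. It also shows
that $\lambda_i\ge2^{-i-1}$ if $m/10\le k\le9m/10$, $i\le m/20$ and $m$ is
large. The next lemma is the usual clique bound.

\begin{lem}\label{neg}
Put $\nu_k=2^{-\max(k,m-k)}$. All eigenvalues of $\Delta$ are at least
$-\nu_k$, and $\sum_k\binom mk\nu_k\le3\sqrt{q/m}$.
\end{lem}

\begin{pf}
A subspace $D$ of dimension $k-1$ lies in $n=2^{m-k+1}-1$ elements of $G_k$.
Averaging $\bigl(\sum_{F\supset D}\psi(F)\bigr)^2$ over $D$ gives
$$n\|\psi\|^2+n(n-1)\ip\psi{\Delta\psi}\ge0 .$$
The hyperplanes of a subspace of dimension $k+1$ give the same inequality with
$n=2^{k+1}-1$. This proves the first assertion. The second follows from
$\binom mk\le q/\sqrt m$ and $\sum_k\nu_k\le3/\sqrt q$.
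\end{pf}

\begin{lem}\label{decay}
Put $\eta=2^{-m/50}$. If $m$ is large, $m/10\le k\le9m/10$ and $j\le m/20$,
every eigenvalue $\lambda$ of $\Delta$ satisfies
$$|P_j(\lambda)|\le\bigl(\tfrac32\max(|\lambda|,\eta)\bigr)^j .$$
\end{lem}

\begin{pf}
Put $t=\max(|\lambda|,\eta)\le1$. The cases $j=0,1$ are clear. In the range
considered, $a_j+c_j=1-b_j\le2\cdot2^{-m/20}\le t^2/10$. So (\ref{rec}) gives,
by induction,
$$|P_{j+1}(\lambda)|\le\frac{10}9\Bigl(\frac{11t}{10}\Bigl(\frac{3t}2\Bigr)^j
+\frac{t^2}{10}\Bigl(\frac{3t}2\Bigr)^{j-1}\Bigr)
\le\Bigl(\frac{3t}2\Bigr)^{j+1}.$$
\end{pf}

\subsection{Partial averages}

Let $J,K$ be disjoint nonempty subsets of $[m]$. The additive group of
matrices $u\in\F^{J\times K}$ acts on $\B$ by
$$e^u_x=e_x+\sum_{y\in K}u_{xy}e_y\quad(x\in J),\qquad
e^u_x=e_x\quad(x\notin J).$$
Let $A_{J,K}$ be the operator which averages a function on $\B$ under this
action. It is an orthogonal projection. Note that
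\begin{equation}\label{fix}
F_T(e^u)=F_T(e)\qquad\hbox{if $T\cap J=\emptyset$ or $K\subset T$.}
\end{equation}
If $Z'$ is invariant under the action, then $\E(ZZ')=\E\bigl((A_{J,K}Z)Z'\bigr)$
for every $Z$.

\begin{lem}\label{avg}
Suppose that $J\subset S$ and $K\subset S^c$. Let $\pi_j$ be the probability
that a uniform matrix of $\F^{J\times K}$ has rank $j$. For every function
$\psi$ on $G_{|S|}$,
$$\|A_{J,K}\,\psi(F_S)\|^2=\sum_j\pi_j\ip\psi{\Delta_j\psi}.$$
If one of $J,K$ has $r$ elements, with $m^{3/4}\le r\le m/20$, and the other
has at least $m/10$, then $\sum_{j\le r/2}\pi_j$ is negligible.
\end{lem}

\begin{pf}
The left side is the mean of $\psi(F_S(e))\psi(F_S(e^u))$ over $e$ and $u$.
These two subspaces meet in dimension $|S|-{\rm rank}\,u$, and $GL(V)$ is
transitive on the pairs of elements of $G_{|S|}$ which meet in a given
dimension. This gives the formula.

Consider now a matrix with $r$ rows of length $n\ge m/10$. If its rank is at
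most $r/2$, at least $r/2$ of its rows lie in the span of the preceding ones,
a space of dimension at most $r/2$. The probability of this is at most
$2^r2^{-(n-r/2)r/2}$.
\end{pf}

\section{Study of $M(f)$ for a random function}

In this section $f$ is uniform among the Boolean functions on $V$, and
expectations are taken over $f$. For fixed $a$ and $e$, the $q$ signs
$\phi_a(F_S)$ are then independent and uniform.

\subsection{Upper bound for $M(f)$}

This is Carlet's counting argument.

\begin{prop}\label{upper}
One has $\Pr\bigl(M(f)\ge\sqrt{2q(m^2+2m)\log2}\,\bigr)\le1/q$.
\end{prop}

\begin{pf}
There are at most $2^{m^2+m}$ pairs $(a,e)$, and for each of them
$\Pr(X_a(e)\ge t)\le\exp(-t^2/(2q))$.
\end{pf}

\subsection{Lower bound for $M(f)$}

Equip the set of all subspaces of $V$ with its usual metric
$$d(E,F)=\dim(E+F)-\dim(E\cap F).$$
One has $d(F_S(e),F_T(e))=|S\sd T|$. Three lemmas are needed. The first says
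that no term of a short linear relation is isolated.

\begin{lem}\label{rel}
Fix $0<\gamma<1$, and let $m$ be large. Let $e,e'\in\B$, and let
$E_0,\dots,E_t$, with $t\le m^3$, be subspaces, each of the form $F_S(e)$ or
$F_S(e')$. If the sum of their indicator functions is zero modulo $2$, then
$d(E_0,E_i)<3\gamma m$ for some $i\ge1$.
\end{lem}

\begin{pf}
Suppose not. Call $E_i$ \emph{transverse} if
$\dim(E_i+E_0)-\dim E_0\ge\gamma m$. Since
$$d(E_0,E_i)=2\bigl(\dim(E_i+E_0)-\dim E_0\bigr)+\dim E_0-\dim E_i,$$
the other $E_i$, $i\ge1$, have dimension at most $\dim E_0-\gamma m$.

We build a subspace $U$ with $U\cap E_0=0$ which meets every transverse $E_i$
nontrivially. Start with $U=0$. As long as $\dim U\le\gamma m/2$, each
transverse $E_i$ contains at least $\gamma m/2$ vectors of $e$ or $e'$ outside
$E_0+U$. Hence some vector outside $E_0+U$ lies in a proportion at least
$\gamma/4$ of the transverse subspaces not yet met. Adjoin it to $U$. The
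process ends with $\dim U=O(\gamma^{-1}\log m)$.

Let $x\in E_0$, and sum the relation over $x+U$. The subspace $E_0$
contributes 1. A transverse subspace contributes an even number, because its
intersection with $x+U$ is stable under a nonzero translation. So
$x\in E_i+U$ for some $i\ge1$ with $E_i$ not transverse. It follows that
$|E_0|\le m^3|U|\,2^{-\gamma m}|E_0|$, which is false for large $m$.
\end{pf}

Given $\gamma$ and a pair $(e,e')$, say that $S$ is \emph{linked} if
$d(F_S(e),F_T(e'))<3\gamma m$ for some $T$. Say that $e'$ is \emph{close to}
$e$ if at least $q^{1-\gamma^2}$ sets $S$ are linked. Two bases are
\emph{separated} if neither is close to the other.

\begin{lem}\label{sep}
For every $\epsilon>0$ there is $\gamma\in(0,1/12]$ such that, for large $m$,
there exist at least $2^{(1-\epsilon)m^2}/8$ pairwise separated bases.
\end{lem}

\begin{pf}
Fix $e$ and an integer $n$, and let $e'$ be close to $e$. We can choose
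successively linked sets $S_1,\dots,S_n$ such that all the numbers $|S_i|$ and
$|S_i\sd S_j|$, $i\ne j$, are within $\gamma m$ of $m/2$. Indeed, at each step
these conditions exclude at most $2nq\exp(-2\gamma^2m)<q^{1-\gamma^2}$ sets.

Choose $T_i$ with $d(F_{S_i}(e),F_{T_i}(e'))<3\gamma m$. By the triangle
inequality, the numbers $|T_i|$ and $|T_i\sd T_j|$ are within $7\gamma m$ of
$m/2$. The rectangles $Q_i=S_i^c\times T_i$ therefore satisfy
$$|Q_i|=\bigl(\tfrac14+O(\gamma)\bigr)m^2,\qquad
|Q_i\cap Q_j|=\bigl(\tfrac1{16}+O(\gamma)\bigr)m^2\quad(i\ne j),$$
with absolute constants. By the Cauchy--Schwarz inequality,
$$\Bigl|\bigcup_iQ_i\Bigr|\ge\frac{(\sum_i|Q_i|)^2}{\sum_{i,j}|Q_i\cap Q_j|}
\ge\Bigl(\frac n{n+3}-O(\gamma)\Bigr)m^2 .$$

Consider the matrix whose columns are the coordinates of the vectors of $e'$
in the basis $e$. Its block $Q_i$ has rank
$\dim(F_{T_i}(e')+F_{S_i}(e))-|S_i|<3\gamma m$, so there are at most
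$2^{6\gamma m^2}$ possibilities for this block. The matrix is determined by
the sets $S_i,T_i$, the blocks $Q_i$ and the remaining entries. Hence the
number of $e'$ close to $e$ is at most
$$4^{nm}\,2^{6n\gamma m^2}\,2^{(3/n+O(\gamma))m^2}.$$
Taking $n$ large and then $\gamma$ small, this is at most $2^{\epsilon m^2}$
for large $m$.

Closeness is invariant under $GL(V)$, so a given basis is also close to at
most $2^{\epsilon m^2}$ bases. A greedy choice gives the required family.
\end{pf}

For $0<\rho<1$, put
$$Z_e=\prod_S\bigl(1+\rho\,\phi_0(F_S(e))\bigr).$$
This variable is positive and has expectation 1.

\begin{lem}\label{corr}
Fix $\gamma\in(0,1/12]$. If $e,e'$ are separated and $\rho\le2m/\sqrt q$, then
$$\E(Z_eZ_{e'})\le1+O(m^4q^{-\gamma^2}).$$
\end{lem}

\begin{pf}
Expanding the two products gives
$$\E(Z_eZ_{e'})=\sum\rho^{|{\cal S}|+|{\cal S}'|},$$
where the sum is over the pairs of families ${\cal S},{\cal S}'$ of subsets of
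$[m]$ such that
$$\sum_{S\in{\cal S}}1_{F_S(e)}=\sum_{S\in{\cal S}'}1_{F_S(e')}\pmod 2 .$$
The functions $1_{F_S(e)}$ form a basis of the space of Boolean functions, and
so do the $1_{F_S(e')}$. Hence each of ${\cal S},{\cal S}'$ determines the
other. We use the inequality $z^{s+s'}\le(z^{2s}+z^{2s'})/2$. With $z=2\rho$,
it shows that the pairs with $|{\cal S}|+|{\cal S}'|>m^3$ contribute at most
$$2^{-m^3}(1+4\rho^2)^q\le2^{-m^3}\exp(16m^2),$$
which is negligible. With $z=\rho$, and by symmetry, it reduces the lemma to
bounding $\sum\rho^{2|{\cal S}|}$ over the remaining pairs.

For such a pair, join two elements $S,T$ of ${\cal S}$ when
$|S\sd T|<3\gamma m$. By Lemma \ref{rel}, the isolated vertices of this graph
are linked sets. The other vertices can be partitioned into stars with at
least one edge (take a minimal edge cover). Put $D=q^{1-\gamma^2}$. There are
at most $D$ linked sets. A given centre has at most $q\exp(-m/8)\le D$
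possible leaves, because $3\gamma\le1/4$. Choosing the isolated vertices, then
the centres and their leaves, we obtain
$$\sum\rho^{2|{\cal S}|}\le(1+\rho^2)^D
\Bigl(1+\rho^2\bigl((1+\rho^2)^D-1\bigr)\Bigr)^q=1+O(m^4q^{-\gamma^2}).$$
\end{pf}

\begin{thm}\label{lower}
For every $\kappa<\sqrt{2\log2}$ there is $c>0$ such that
$$\Pr\bigl(M(f)\ge\kappa m\sqrt q\,\bigr)\ge1-O(q^{-c}).$$
\end{thm}

\begin{pf}
Choose positive $\alpha,\theta,\epsilon$ such that
$$\alpha\sqrt{2\log2}-\theta>\kappa,\qquad \alpha^2+2\theta+2\epsilon<1 .$$
Put $t=\alpha m\sqrt{2\log2}/\sqrt q$ and $\rho=\tanh t\le2m/\sqrt q$. Then
$Z_e=\exp(tX_0(e))/\cosh^qt$. Let $Z_e^*$ be equal to $Z_e$ if
$|X_0(e)-\rho q|\le\theta m\sqrt q$, and to 0 otherwise.

Under the probability of density $Z_e$, the signs $\phi_0(F_S(e))$ are
independent with mean $\rho$. Hence
$$1-2\exp(-\theta^2m^2/2)\le\E(Z_e^*)\le1 .$$
Since $\log\cosh t=t^2/2+O(t^4)$ and $qt^4\to0$, we also have, for large $m$,
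$$Z_e^*\le\exp\bigl(qt^2/2+t\theta m\sqrt q+o(1)\bigr)
\le2^{(\alpha^2+2\theta)m^2}.$$

Let $W$ be the sum of the $Z_e^*$ over the family of Lemma \ref{sep}, and let
$N$ be the size of this family. Lemma \ref{corr} gives
$$\E(W^2)\le N2^{(\alpha^2+2\theta)m^2}+N^2\bigl(1+O(m^4q^{-\gamma^2})\bigr)
=N^2\bigl(1+O(m^4q^{-\gamma^2})\bigr).$$
Therefore
$$\Pr(W>0)\ge\frac{\E(W)^2}{\E(W^2)}\ge1-O(m^4q^{-\gamma^2}).$$
If $W>0$, some basis satisfies $X_0(e)\ge\rho q-\theta m\sqrt q$, and this
exceeds $\kappa m\sqrt q$ for large $m$.
\end{pf}

\begin{cor}\label{as}
For each $m$ let $f_m$ be a uniform random Boolean function of $m$ variables,
all defined on one probability space. Almost surely,
$$\lim_m\frac{2^{m-1}-\T(f_m)}{m2^{m/2}}=\sqrt{\frac{\log2}2}.$$
\end{cor}

\begin{pf}
The exceptional probabilities in Proposition \ref{upper} and Theorem
\ref{lower} are summable in $m$. Apply the Borel--Cantelli lemma, let $\kappa$
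increase to $\sqrt{2\log2}$ along a sequence, and use Proposition \ref{TM}.
\end{pf}

\section{Study of $M(f)$ for an arbitrary function}

From now on $f$ is fixed, $m$ is large, and $\E$ denotes the expectation over
$e\in\B$. The aim is to prove that $M(f)\ge(1-O(m^{-1/2}))\sqrt q$. We may
therefore assume, until the proof of Theorem \ref{main} is complete, that
\begin{equation}\label{hyp}
M(f)\le\sqrt q .
\end{equation}

\subsection{Choice of the origin}\label{origin}

For $1\le k\le m-1$, let $\phi_{a,k}$ be the restriction of $\phi_a$ to $G_k$,
and let $\phi_{a,k}^{(i)}$ be its component for the eigenvalue $\lambda_i$.
Put
$$\beta_{a,k}=\sum_i|\lambda_i|\,\|\phi_{a,k}^{(i)}\|^2,\qquad
B_a=\sum_{k=1}^{m-1}\binom mk\beta_{a,k}.$$
The next lemma is the only place where we use the fact that $\phi_a$ comes
from a Boolean function.

\begin{lem}\label{orig}
There is $a\in V$ such that $\E(X_a)\ge-O(\sqrt{q/m})$ and $B_a\le2m\sqrt q$.
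\end{lem}

\begin{pf}
Let $\mu_k$ be the mean of $(-1)^{\sum_{v\in H}f(v)}$ over the affine
subspaces $H$ of dimension $k$. The mean of $\E(X_a)$ over $a$ is
$\mu=\sum_{k=0}^m\binom mk\mu_k$, and $\mu\le M(f)\le\sqrt q$.

Let $1\le k\le m-1$, and let $F,F'\in G_k$ meet in dimension $k-1$. The
symmetric difference of $a+F$ and $a+F'$ is the union of two cosets of
$F\cap F'$. So it is an affine subspace of dimension $k$. By affine invariance
it is uniformly distributed when $(a,F,F')$ is. Consequently
$$\frac1q\sum_a\ip{\phi_{a,k}}{\Delta\phi_{a,k}}=\mu_k .$$
Lemma \ref{neg} now shows that $\mu_k\ge-\nu_k$, and that the mean of
$\beta_{a,k}$ over $a$ is at most $\mu_k+2\nu_k$. Since
$|\mu_0|,|\mu_m|\le1$, we get
$$\mu\ge-2-3\sqrt{q/m},\qquad
\frac1q\sum_aB_a\le\mu+2+6\sqrt{q/m}\le2\sqrt q .$$
So there is $a$ such that
$$\bigl(M(f)-\E(X_a)\bigr)+\frac{B_a}m\le M(f)+O(\sqrt{q/m}).$$
Both terms on the left are nonnegative, and the two assertions follow.
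\end{pf}

Fix such an $a$, and write $\phi$, $X$, $\beta_k$ for $\phi_a$, $X_a$,
$\beta_{a,k}$. Put
$$\xi_R=\phi(F_R)-\E\bigl(\phi(F_R)\bigr),\qquad
X^\circ=X-\E(X)=\sum_R\xi_R .$$
Thus $\|\xi_R\|\le1$ and $|\xi_R|\le2$. Put also $p=\lceil m^{3/4}\rceil$.

\subsection{Removal of the large eigenvalues}

Let $\M$ be the family of the sets $S$ with $\bigl||S|-m/2\bigr|\le m^{2/3}$.
Then $|\M|\ge q(1-2\exp(-2m^{1/3}))$. If $k$ is the size of an element of
$\M$, then $\binom mk=q^{1-o(1)}$, so Lemma \ref{orig} gives
\begin{equation}\label{beta}
\beta_k\le q^{-1/2+o(1)}.
\end{equation}
Put $I=\lfloor m^{1/3}\rfloor$. For each such $k$, define on $G_k$ the
function
$$h=g(\Delta)\phi,\qquad\hbox{where}\quad
g(z)=\prod_{i=0}^{I-1}\Bigl(1-\frac z{\lambda_i}\Bigr).$$
For $S\in\M$, write $h_S=h(F_S)$. Since $g(1)=0$, we have $\E(h_S)=0$.

\begin{lem}\label{filter}
Let $S\in\M$, and let $J\subset S$ and $K\subset S^c$.

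{\rm(a)} $\|h_S\|\le2$, \ $\max|h_S|\le q^{o(1)}$ \ and \
$\|h_S-\phi(F_S)\|\le q^{-1/4+o(1)}$.

{\rm(b)} If $|J|=1$ and $K=S^c$, or if $J=S$ and $|K|=1$, then
$\|A_{J,K}h_S\|\le q^{-1/4+o(1)}$.

{\rm(c)} If $|J|=p$ and $K=S^c$, or if $J=S$ and $|K|=p$, then
$\|A_{J,K}h_S\|$ is negligible.
\end{lem}

\begin{pf}
Let $k=|S|$. For $i<I$ we have $\lambda_i\ge2^{-i-1}\ge2^{-I}$, so
$\sum_{i<I}1/\lambda_i\le2^{I+1}$. We first check that every eigenvalue
$\lambda$ satisfies
\begin{equation}\label{gb}
|g(\lambda)|\le2,\qquad (1-g(\lambda))^2\le2^{I+2}|\lambda| .
\end{equation}
This is clear for $\lambda=\lambda_i$, $i<I$, where $g$ vanishes. The other
eigenvalues lie in $[-\nu_k,2^{-I}]$. If $0\le\lambda\le2^{-I}$, all factors
of $g(\lambda)$ are in $[0,1]$, and
$0\le1-g(\lambda)\le\min(1,2^{I+1}\lambda)$. If $-\nu_k\le\lambda<0$, then
$$1\le g(\lambda)\le\exp(2^{I+1}|\lambda|)\le1+2^{I+2}|\lambda|\le2 .$$
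This proves (\ref{gb}).

Hence $\|h_S\|\le2$ and $\|h_S-\phi(F_S)\|^2\le2^{I+2}\beta_k$. As $\Delta$
does not increase the uniform norm,
$\max|h|\le\prod_{i<I}(1+2^{i+1})=2^{O(I^2)}$. With (\ref{beta}), this gives
(a).

In case (b), the matrices of Lemma \ref{avg} have rank 0 or 1, and
$\pi_0=q^{-1/2+o(1)}$. That lemma gives
$\|A_{J,K}h_S\|^2\le4\pi_0+4\beta_k$, whence (b).

In case (c), the ranks $j\le p/2$ make a negligible contribution to the
formula of Lemma \ref{avg}. The function $h$ only has components for
eigenvalues of modulus at most $2^{-I}$, and $\eta\le2^{-I}$. So Lemma
\ref{decay} gives, for $p/2<j\le p$,
$$|\ip h{\Delta_jh}|\le4\bigl(\tfrac32\,2^{-I}\bigr)^{p/2}.$$
This is negligible, because $Ip\sim m^{13/12}$.
\end{pf}

\subsection{Computation of expectations}

Put
$$Y=\sum_{S\in\M}h_S .$$
Say that $S$ and $T$ are \emph{near} if $|S\sd T|<4p$, and \emph{far}
otherwise. A given set is near at most $(m+1)^{4p}=q^{o(1)}$ sets.

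\subsubsection{The expectations of $Y^2$ and $YX^\circ$}

\begin{prop}\label{second}
Both $\E(Y^2)$ and $\E(YX^\circ)$ are equal to $q(1+O(1/m))$.
\end{prop}

\begin{pf}
We have to sum the terms $\E(h_SZ_T)$, where $Z_T=h_T$ with $T\in\M$ in the
first case, and $Z_T=\xi_T$ with $T$ arbitrary in the second. In both cases
$Z_T$ depends only on $F_T$, and $\|Z_T\|\le2$.

The terms with $T=S$ are equal to $1+O(q^{-1/4+o(1)})$, by Lemma
\ref{filter}(a) and because $\E(h_S)=0$.

Let $T\ne S$. By (\ref{fix}), we may replace $h_S$ by $A_{J,S^c}h_S$ for any
nonempty $J\subset S\setminus T$, or by $A_{S,K}h_S$ for any nonempty
$K\subset T\setminus S$. One of these sets can be chosen with one element, and
with $p$ elements if $S$ and $T$ are far. By Lemma \ref{filter}(b) and (c),
the near pairs contribute at most $q^{3/4+o(1)}$ in absolute value, and the
far pairs a negligible amount.
\end{pf}

\subsubsection{The expectation of $Y^2X^\circ$}

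For $L\subset[m]$, call a function on $\B$ \emph{$L$-invariant} if it does not
change when the vectors $e_x$, $x\in L$, are replaced by another basis of
$F_L$, the other vectors being kept.

\begin{lem}\label{inv}
If $\bigl||L|-m/2\bigr|\le5p$ and $Z$ is $L$-invariant, then
$$\sum_R|\E(Z\xi_R)|\le q^{3/4-1/200}\,\|Z\| .$$
\end{lem}

\begin{pf}
If $J\subset L\cap R$ and $K\subset L\setminus R$ are nonempty, then
$A_{J,K}Z=Z$, and so
$$|\E(Z\xi_R)|\le\|Z\|\,\|A_{J,K}\xi_R\| .$$
We divide the sets $R$ into three classes.

\emph{First class: $L\cap R$ and $L\setminus R$ both have at least $m/10$
elements.} Take $J$ with $r=\lfloor m/20\rfloor$ elements, and
$K=L\setminus R$. Lemmas \ref{decay} and \ref{avg} apply. The ranks $j\le r/2$
make a negligible contribution. For $j>r/2$, so do the eigenvalues of modulus
at most $\eta$. As $\xi_R$ has mean zero, the other eigenvalues which occur
satisfy $\eta<|\lambda|\le1/2$, and for them
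$|P_j(\lambda)|\le2|\lambda|(3/4)^{r/2}$. Thus, up to a negligible term,
$$\|A_{J,K}\xi_R\|^2\le2(3/4)^{r/2}\beta_{|R|}.$$
By the Cauchy--Schwarz inequality and Lemma \ref{orig}, the sum of the norms
$\|A_{J,K}\xi_R\|$ over this class is at most $(3/4)^{m/80}q^{3/4+o(1)}$. Note
that $(3/4)^{1/80}<2^{-1/200}$.

\emph{Second class: both sets are nonempty, and one has fewer than $m/10$
elements.} By Hoeffding's inequality this class has at most
$$2q\exp\bigl(-(9/100+o(1))m\bigr)\le q^{7/8}$$
members. Take for $J$ and $K$, in the appropriate order, one element of the
smaller set and the whole of the larger one, which has at least $2m/5-o(m)$
elements. Only the ranks 0 and 1 occur, and Lemma \ref{avg} gives
$$\|A_{J,K}\xi_R\|^2\le q^{-2/5+o(1)}+\beta_{|R|}.$$
The sum of the norms over this class is at most
$$q^{7/8-1/5+o(1)}+\bigl(q^{7/8}\cdot2m\sqrt q\,\bigr)^{1/2}=q^{11/16+o(1)}.$$

\emph{Third class: one of the two sets is empty.} There are $q^{1/2+o(1)}$
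such $R$, and we use $|\E(Z\xi_R)|\le\|Z\|$.

Adding the three contributions gives the lemma.
\end{pf}

\begin{prop}\label{third}
One has $|\E(Y^2X^\circ)|\le q^{3/2-1/200+o(1)}$.
\end{prop}

\begin{pf}
We estimate $\E(h_Sh_TX^\circ)=\sum_R\E(h_Sh_T\xi_R)$ for $S,T\in\M$.

\emph{Suppose that $S$ and $T$ are far.} By symmetry assume that
$|S\setminus T|\ge2p$, and fix $R$. If $S\setminus T$ contains a set $J$ of
$p$ elements outside $R$, then (\ref{fix}) allows us to replace $h_S$ by
$A_{J,S^c}h_S$. Otherwise $S\setminus T$ contains a set $K$ of $p$ elements of
$R$. Since $K\subset S\cap R$, (\ref{fix}) allows us to replace $h_T$ by
$A_{T,K}h_T$. In both cases $\E(h_Sh_T\xi_R)$ is negligible by Lemma
\ref{filter}(c). There are at most $q^3$ such terms, so their sum is
negligible.

\emph{Suppose that $S$ and $T$ are near and distinct.} By symmetry assume that
there is $x\in S\setminus T$. Put
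$$Z'=h_T\,A_{\{x\},S^c}h_S,\qquad Z''=h_S\,A_{T,\{x\}}h_T .$$
By (\ref{fix}), $\E(h_Sh_T\xi_R)$ is equal to $\E(Z'\xi_R)$ if $x\notin R$,
and to $\E(Z''\xi_R)$ if $x\in R$. Lemma \ref{filter}(a) and (b) show that
$\|Z'\|$ and $\|Z''\|$ are at most $q^{-1/4+o(1)}$.

Now $A_{\{x\},S^c}h_S$ is the mean of $h(F_{S\setminus\{x\}}+\F(e_x+v))$ over
$v\in F_{S^c}$. Likewise $A_{T,\{x\}}h_T$ is the mean of $h$ over the
hyperplanes of $F_{T\cup\{x\}}$ which do not contain $e_x$. So $Z'$ and $Z''$
are $L$-invariant for $L=S\cap T$, whose size is within $5p$ of $m/2$. Lemma
\ref{inv} gives
\begin{equation}\label{near}
|\E(h_Sh_TX^\circ)|\le q^{1/2-1/200+o(1)}.
\end{equation}

\emph{Suppose that $S=T$.} As $\E(X^\circ)=0$, we may replace $h_S^2$ by
$$Z=h_S^2-1=\bigl(h_S-\phi(F_S)\bigr)\bigl(h_S+\phi(F_S)\bigr).$$
This function is $S$-invariant, and $\|Z\|\le q^{-1/4+o(1)}$ by Lemma
\ref{filter}(a). So (\ref{near}) holds again.

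It remains to sum (\ref{near}) over the $q^{1+o(1)}$ near pairs.
\end{pf}

\subsection{The largest thickness}

\begin{thm}\label{main}
There is an absolute constant $C$ such that every Boolean function $f$ of
$m\ge1$ variables satisfies
$$\T(f)\le2^{m-1}-\Bigl(1-\frac C{\sqrt m}\Bigr)2^{m/2-1}.$$
\end{thm}

\begin{pf}
By enlarging $C$ we may suppose that $m$ is large. If (\ref{hyp}) fails, the
result follows from Proposition \ref{TM}. Otherwise, consider the nonnegative
weight
$$w=(\sqrt q+Y)^2$$
on $\B$. Since $\E(Y)=\E(X^\circ)=0$, Propositions \ref{second} and
\ref{third} give
\begin{align*}
\E(w)&=q+\E(Y^2)=2q\bigl(1+O(1/m)\bigr),\\
\E(wX^\circ)&=2\sqrt q\,\E(YX^\circ)+\E(Y^2X^\circ)
=2q^{3/2}\bigl(1+O(1/m)\bigr).
\end{align*}
So there is a basis $e$ with
$X^\circ(e)\ge\E(wX^\circ)/\E(w)=(1+O(1/m))\sqrt q$. By Lemma \ref{orig},
$$M(f)\ge X^\circ(e)+\E(X)\ge\bigl(1-O(m^{-1/2})\bigr)\sqrt q ,$$
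and Proposition \ref{TM} concludes the proof.
\end{pf}

\begin{cor}
For all sufficiently large $m$, every Boolean function of $m$ variables is
affinely equivalent to a function with fewer than $2^{m-1}$ monomials. More
precisely,
$$\Bigl(\frac12-o(1)\Bigr)2^{m/2}\le2^{m-1}-\tau_m\le
\Bigl(\sqrt{\frac{\log2}2}+o(1)\Bigr)m2^{m/2}.$$
\end{cor}

\begin{pf}
Combine Theorem \ref{main} with Propositions \ref{TM} and \ref{upper}.
\end{pf}

This answers Problem \ref{pb} for all but finitely many $m$, and shows that
$2^{m-1}-\tau_m=2^{m/2+O(\log m)}$. Two points are not settled here. I have
not computed the value of $m$ from which $\tau_m<2^{m-1}$ is guaranteed. And a
factor of order $m$ remains between the two bounds of the corollary: by
Corollary \ref{as} almost all functions lie at the right-hand bound, but I do
not know whether some functions are appreciably thicker.

\end{document}
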